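\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, mathtools, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
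\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Frac}{Frac}

\title[Invariant ideals under simple linear groups]{Invariant ideals of abelian group algebras under simple linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an infinite quasi-simple group act nontrivially and linearly on a finite dimensional vector space $A$ of characteristic $p$, with no proper nonzero stable subgroup. We prove that, in characteristic different from $p$, the augmentation ideal is the only proper nonzero stable ideal of the group algebra of $A$. Passman proved this for locally finite groups. Our method also gives a version in characteristic zero, and a rigidity theorem for closed sets invariant under thin groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection*{Notation} Let $\bk$ be a field. Abelian groups are written additively, and $[a]$ is the basis element of the group algebra $\bk[A]$ given by $a \in A$. For a subgroup $B \subset A$, let $\omega(B)$ be the kernel of $\bk[A] \to \bk[A/B]$. If $A$ has prime exponent $p$, then $\widehat{A} = \Hom(A, \bF_p)$ is its compact dual and $B^{\perp} \subset \widehat{A}$ is the annihilator of $B$.

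\medskip

A {\bf linear module} for a group $\Gamma$ is a finite dimensional vector space $A$, over some field $E$, with an $E$-linear action of $\Gamma$. Its {\bf characteristic} is that of $E$. We call $A$ {\bf simple} if the action is nontrivial and the only $\Gamma$-stable \emph{subgroups} of $A$ are $0$ and $A$. A group is {\bf quasi-simple} if it is perfect, and simple modulo its center.

The algebra $\bk[A]$ always has the three $\Gamma$-stable ideals $0$, $\omega(A)$ and $\bk[A]$. The problem of finding all the stable ideals goes back to the work of Farkas--Snider \cite{FS} and Brookes--Evans \cite{BE} on augmentation modules. Passman and Zalesski\u{\i} \cite{PZ1} took it up for quasi-simple $\Gamma$, where it is the main step in finding the ideals of group algebras of abelian-by-simple groups; see the survey \cite{Pa2}. We solve this problem for all simple linear modules of infinite quasi-simple groups in positive characteristic.

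\begin{theorem}
\label{intro:thm:main}
Let $\Gamma$ be an infinite quasi-simple group, and let $A$ be a simple linear module of characteristic $p>0$. Suppose $\operatorname{char} \bk \neq p$. Then the only $\Gamma$-stable ideals of $\bk[A]$ are $0$, $\omega(A)$ and $\bk[A]$.
\end{theorem}

The closest earlier result is the following theorem, which completed \cite{PZ1}.

\begin{theorem}[Passman \cite{Pa1}]
\label{intro:thm:passman}
Theorem~\ref{intro:thm:main} holds if $\Gamma$ is a quasi-simple group of Lie type over an infinite locally finite field of characteristic $p$.
\end{theorem}

Over other fields, the results known to us concern special modules. For example, \cite{PZ2, OPZ} describe the semiprime stable ideals when the multiplicative group of a division ring $D$ acts on $D^n$. In Theorem~\ref{intro:thm:main} the group need not be of Lie type or contain any unipotent element other than $1$, and the module need not come from a rational representation. We use Theorem~\ref{intro:thm:passman} when $\Gamma$ is locally finite. All other cases are contained in the following theorem, whose proof depends neither on Theorem~\ref{intro:thm:passman} nor on the classification of finite simple groups.

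\begin{theorem}
\label{intro:thm:powers}
Let $\Gamma$ be a perfect group with no nontrivial locally finite quotient, and let $A$ be a simple linear module of characteristic $p > 0$. Suppose $\operatorname{char} \bk \neq p$. Then we have the following:
\begin{enumerate}[\rm \indent (a)]
\item For every $d$, each $\Gamma$-stable ideal of $\bk[A^d]$ is a finite intersection of ideals $\omega(B)$, where the $B$ are $\Gamma$-stable subgroups of $A^d$.
\item The $\Gamma$-stable ideals of $\bk[A^d]$ satisfy the ascending chain condition.
\item If $\Gamma$ acts faithfully, then every nonzero ideal of $\bk[A \rtimes \Gamma]$ contains $\omega(A)$.
\end{enumerate}
\end{theorem}

\begin{remark}
It is not enough to exclude finite quotients. The perfect group $\SL_2(\overline{\bF}_p) \times \SL_2(\bF_p(t))$ has the simple linear module $A = \overline{\bF}_p^{\,2} \otimes_{\bF_p} \bF_p(t)^2 = \overline{\bF}_p(t)^4$. Elements of $\widehat{A}$ are $\bF_p$-bilinear forms. Those of rank at most one form a closed invariant set, which gives a fourth stable ideal.
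\end{remark}

\subsection{The main idea and a theorem for finitely generated groups}

In the setting of Theorem~\ref{intro:thm:main}, stable ideals correspond to closed invariant subsets of $\widehat{A}$. A proper closed subset satisfies a polynomial equation over $\bF_p$. We are therefore led to the action of $\Gamma$ on tensor powers \emph{taken over the prime field}. Our main technical result says that the group algebra produces many scalars on these tensor powers, all with a common denominator. Write $\sym$ for the sum of all permutations of the tensor factors.

\begin{theorem}
\label{intro:thm:scalars}
Let $\Omega$ be an algebraically closed field of infinite transcendence degree over its prime field $\bF$, and take tensor products over $\bF$. Let $\Gamma$ be Zariski dense in a connected almost simple algebraic subgroup of $\SL_n(\Omega)$ which is irreducible on $V = \Omega^n$. Suppose some eigenvalue of $\Gamma$ is transcendental over $\bF$. Then there is a subring $R \subset \Omega$, over which all eigenvalues of $\Gamma$ are integral, with the following property. For each $m \ge 1$ there are a power $q$ of the characteristic exponent and a nonzerodivisor $y \in \Omega^{\otimes m}$ such that, for all $r_1, \ldots, r_m \in R$, some element of $\bF[\Gamma]$ acts on $V^{\otimes m}$ as
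\[ y \cdot \sym(r_1^q \otimes \cdots \otimes r_m^q) \]
and acts on $V^{\otimes j}$ as zero for all $j < m$.
\end{theorem}

These operators isolate the leading term of a polynomial equation and turn it into a multilinear condition, which can be analyzed by linear algebra. The argument does not require $A$ to be simple, and it also gives the following analogue of Bergman's theorem \cite{Be} on invariant subvarieties of algebraic tori.

\begin{theorem}
\label{intro:thm:thin}
Let $\Omega$ be an algebraically closed field of characteristic $p>0$. Let $\Gamma \subset \GL_n(\Omega)$ be finitely generated, and suppose that the identity component of its Zariski closure is almost simple and irreducible on $\Omega^n$. Let $A \subset \Omega^n$ be any $\Gamma$-stable subgroup. Then every proper closed invariant subset of $\widehat{A}$ is contained in a finite union of proper closed subgroups, each invariant under a finite index subgroup of $\Gamma$.
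\end{theorem}

We prove Theorem~\ref{intro:thm:scalars}, in a form that allows several simple factors, in \S \ref{sec:closures} and \S \ref{sec:scalars}. The use of trace rings together with several field embeddings is familiar from the work of Weisfeiler \cite{We} and Pink \cite{Pi} on strong approximation. To control denominators we use standard facts about rings with a polynomial identity. The applications are in \S \ref{sec:closed} and \S \ref{sec:classification}.

\subsection{The case of characteristic zero}

Combining Theorem~\ref{intro:thm:scalars} with the valuation method of \cite{Be}, we obtain the following result.

\begin{theorem}
\label{intro:thm:zero}
Let $\Gamma$ be a perfect group with no nontrivial locally finite quotient, and let $A$ be a simple linear module over a field $E$ of characteristic $0$. Suppose the image of $\Gamma$ in $\GL(\overline{E} \otimes_E A)$ has almost simple Zariski closure. Then every proper nonzero $\Gamma$-stable ideal of $\bk[A]$ has radical $\omega(A)$, and equals $\omega(A)$ if $\operatorname{char} \bk > 0$.
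\end{theorem}

We leave two questions open.

\begin{question}
\begin{enumerate}[\rm \indent (a)]
\item Can the assumption on the Zariski closure be removed from Theorem~\ref{intro:thm:zero}?
\item For quasi-simple $\Gamma$, does Theorem~\ref{intro:thm:powers}(a) extend to every linear module that has a finite filtration by simple linear modules?
\end{enumerate}
\end{question}

\subsection{Relations to dynamics on tori}

Guivarc'h--Starkov \cite{GS} and Muchnik \cite{Mu} gave conditions on a group of automorphisms of a real torus under which all infinite invariant subsets are dense; see also \cite{BQ}. The recent preprint \cite{St} proves stiffness theorems for stationary measures on compact abelian groups, including cases in positive characteristic. Our argument treats closed sets directly and uses no measures. For the function field torus, it gives the following criterion.

\begin{corollary}
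\label{intro:cor:torus}
Let $\Gamma \subset \GL_n(\bF_p[t])$ be finitely generated, and suppose that the identity component of its Zariski closure is semisimple. Let $A = \bF_p[t]^n$. The following are equivalent:
\begin{enumerate}[\rm \indent (a)]
\item Every infinite $\Gamma$-invariant subset of $\widehat{A}$ is dense.
\item No finite index subgroup of $\Gamma$ preserves an infinite proper closed subgroup of $\widehat{A}$.
\end{enumerate}
\end{corollary}

\section{Zariski closures under independent field embeddings}
\label{sec:closures}

The following conventions hold until the end of \S \ref{sec:closed}. The field $\Omega$ is algebraically closed and has infinite transcendence degree over its prime field $\bF$. Thus any embedding of a finitely generated subfield into $\Omega$ extends to an automorphism of $\Omega$. Unadorned tensor products are over $\bF$. Subfields of $\Omega$ are {\bf independent} if they are algebraically independent over $\bF$. We identify algebraic groups with their $\Omega$-points. We fix $V = \Omega^n$, a nontrivial connected semisimple group $G \subset \SL(V)$ which is irreducible on $V$, and a Zariski dense subgroup $\Gamma \subset G$. Let $G_1, \ldots, G_s$ be the simple factors of $G$.

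For a finite dimensional representation $\varrho$ of a group $\Delta$ over $\Omega$, let $\cE(\Delta, \varrho)$ be the smallest algebraically closed subfield of $\Omega$ that contains all eigenvalues of $\varrho(\Delta)$. It does not change if $\Delta$ is replaced by a finite index subgroup.

\begin{lemma}
\label{lem:eigenvalues}
Let $\varrho, \varrho'$ be rational representations of a connected semisimple group $H$. Suppose each simple factor that acts nontrivially in $\varrho'$ also acts nontrivially in $\varrho$. Then, for $h \in H$, each eigenvalue of $\varrho'(h)$ has a positive power which is a product of eigenvalues of $\varrho(h)$ and $\varrho(h^{-1})$. In particular, for $\Delta \subset H$, the field $\cE(\Delta, \varrho)$ depends only on $\Delta$ and on the set of simple factors that act nontrivially in $\varrho$.
\end{lemma}
\begin{proof}
Choose a maximal torus containing the semisimple part of $h$. Its rational character space is a sum of pairwise non-isomorphic irreducible modules for the Weyl group, one for each simple factor. The weights of $\varrho$ span a submodule, which must be the sum of the summands belonging to the factors that act nontrivially. So each weight of $\varrho'$ is a rational combination of weights of $\varrho$.
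\end{proof}

For $I \subset \{1, \ldots, s\}$, set $\cE_I(\Gamma) = \cE(\Gamma, \bigoplus_{j \in I} \Lie G_j)$. We write $\cE_j(\Gamma)$ when $I = \{j\}$, and $\cE(\Gamma)$ when $I = \{1, \ldots, s\}$. By the lemma, $\cE(\Gamma) = \cE(\Gamma, V)$. We say that $\Gamma$ is {\bf linked} if
\begin{enumerate}[\rm \indent (a)]
\item each $\cE_j(\Gamma)$ is transcendental over $\bF$, and
\item $\cE_I(\Gamma)$ and $\cE_{I^c}(\Gamma)$ are not independent for any nonempty proper subset $I$.
\end{enumerate}
The second condition is empty if $G$ is almost simple. In the rest of this section, we assume that $\Gamma$ is linked.

\begin{lemma}
\label{lem:fg}
Some finitely generated subgroup $\Gamma_0 \subset \Gamma$ is Zariski dense in $G$ and linked.
\end{lemma}
\begin{proof}
Choose a finitely generated subgroup whose Zariski closure has maximal dimension, and let $G'$ be the identity component of this closure. Every larger finitely generated subgroup gives the same $G'$. So $\Gamma$ normalizes $G'$, and each element of $\Gamma$ has a positive power in $G'$. In particular, $G'$ is normal in $G$. If $G_j \not\subset G'$, then $G'$ centralizes $G_j$, and so the eigenvalues of $\Gamma$ on $\Lie G_j$ are roots of unity. This contradicts (a), and hence $G' = G$. Finally, $\cE_I(\Gamma)$ is the directed union of the corresponding fields for finitely generated subgroups, and conditions (a) and (b) are witnessed by finitely many elements of these fields.
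\end{proof}

Fix such a $\Gamma_0$, and set $\cE_I = \cE_I(\Gamma_0)$. Let $K_0$ be the finitely generated field generated by the matrix entries of $\Gamma_0$. Each $\cE_I$ lies in the algebraic closure of $K_0$. Fix $m \ge 1$. We call a tuple $\sigma = (\sigma_1, \ldots, \sigma_m)$ of automorphisms of $\Omega$ {\bf generic} if the fields $\sigma_1 K_0, \ldots, \sigma_m K_0$ are independent. We also regard $\sigma$ as the ring homomorphism $\Omega^{\otimes m} \to \Omega$ taking $x_1 \otimes \cdots \otimes x_m$ to $\prod_i \sigma_i(x_i)$.

\begin{lemma}
\label{lem:generic}
We have the following:
\begin{enumerate}[\rm \indent (a)]
\item An element of $\Omega^{\otimes m}$ which is killed by every generic tuple is zero.
\item An element of $K_0^{\otimes m}$ which is killed by no generic tuple is a nonzerodivisor in $\Omega^{\otimes m}$.
\item The restrictions of generic tuples to $K_0^{\otimes m}$ have only finitely many distinct kernels.
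\end{enumerate}
\end{lemma}
\begin{proof}
Let $L \supset K_0$ be a finitely generated subfield of $\Omega$, with transcendence basis $\mathbf{x}$. The ring $L^{\otimes m}$ is reduced, since $\bF$ is perfect, and is finite and free over the noetherian domain $\bF(\mathbf{x})^{\otimes m}$. So its minimal primes are the finitely many primes lying over $0$. These are exactly the kernels of the tuples $\sigma$ for which the fields $\sigma_i L$ are independent, and such tuples are generic. This proves (a) and (c). In a reduced ring, every zerodivisor lies in a minimal prime. Since $\Omega^{\otimes m}$ is free over $K_0^{\otimes m}$, we obtain (b).
\end{proof}

\begin{lemma}
\label{lem:density}
If $\sigma$ is generic, then $\{(\sigma_1 g, \ldots, \sigma_m g) \colon g \in \Gamma_0\}$ is Zariski dense in $\prod_i \sigma_i G$.
\end{lemma}
\begin{proof}
Let $H$ be the identity component of the closure. It surjects onto each $\sigma_i G$, and so its radical is trivial. The image of $H$ in $\GL(\Lie \sigma_i G_j)$ is almost simple of dimension $\dim G_j$. Hence exactly one simple factor $H(i,j)$ of $H$ acts nontrivially on $\Lie \sigma_i G_j$, and $\dim H(i,j) = \dim G_j$. By counting dimensions, it suffices to show that these factors are distinct.

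Since $H$ surjects onto $\sigma_i G$, we have $H(i,j) \ne H(i,j')$ for $j \ne j'$. Suppose $H(i,j) = H(i',j')$ with $i \neq i'$. Lemma~\ref{lem:eigenvalues}, applied to $H$ and a finite index subgroup of $\Gamma_0$, gives $\sigma_i \cE_j = \sigma_{i'} \cE_{j'}$. This is impossible, because these two fields are independent and transcendental.
\end{proof}

Set $N = n^m$. For generic $\sigma$, define $\rho_{\sigma} \colon \Gamma \to \SL_N(\Omega)$ by
\[ \rho_{\sigma}(g) = \sigma_1 g \otimes_{\Omega} \cdots \otimes_{\Omega} \sigma_m g. \]
The module $V^{\otimes m}$ is free of rank $N$ over $\Omega^{\otimes m}$, and $\rho_{\sigma}(g)$ is obtained by applying $\sigma$ to the matrix of $g$ on this module. By Lemma~\ref{lem:density}, the Zariski closure $H_{\sigma}$ of $\rho_{\sigma}(\Gamma_0)$ is the image of $\prod_i \sigma_i G$. In particular, $\rho_{\sigma}$ is irreducible on $\Gamma_0$.

We now choose a class function on $G$. Let $\mu$ and $\mu^*$ be the highest weights of $V$ and its dual. Let $\pi$ be the composition factor of $\End_{\Omega}(V)$ with highest weight $\mu + \mu^*$, and let $\theta = \theta_G$ be its character. Every simple factor of $G$ acts nontrivially in $\pi$, and scalar matrices act trivially. The construction is natural: if $\alpha$ is either conjugation by an element of $\GL_n(\Omega)$ or a field automorphism, then $\theta_{\alpha G}(\alpha g)$ equals $\theta_G(g)$ or $\alpha(\theta_G(g))$, respectively. Set
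\[ \phi_{\sigma}(g) = \sum_{i=1}^m \sigma_i(\theta(g)) = \sum_{i=1}^m \theta_{\sigma_i G}(\sigma_i g). \]

\begin{proposition}
\label{prop:rigidity}
Let $\sigma, \sigma'$ be generic. If $\rho_{\sigma}$ and $\rho_{\sigma'}$ are isomorphic as representations of $\Gamma_0$, then $\phi_{\sigma} = \phi_{\sigma'}$ on $\Gamma_0$.
\end{proposition}
\begin{proof}
Let $\iota$ be an inner automorphism of $M_N(\Omega)$ with $\iota \rho_{\sigma} = \rho_{\sigma'}$ on $\Gamma_0$. It takes $H_{\sigma}$ onto $H_{\sigma'}$. The simple factors of each of these groups are indexed by the pairs $(i,j)$, and so $\iota$ induces a permutation of these pairs. If it takes $(i,j)$ to $(i',j')$, then $\sigma_i \cE_j = \sigma'_{i'} \cE_{j'}$ by Lemma~\ref{lem:eigenvalues}.

We claim that $i'$ depends only on $i$. Fix $i$, and let $I$ be the set of $j$ which give the same $i'$ as $j = 1$. Since $\sigma'$ is generic, the fields $\sigma_i \cE_I$ and $\sigma_i \cE_{I^c}$ are independent. Since $\Gamma_0$ is linked, $I^c$ is empty, as claimed.

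Thus there is a permutation $i \mapsto i'$ such that $\iota$ takes the copy of $\sigma_i G$ in $H_{\sigma}$ onto the copy of $\sigma'_{i'} G$ in $H_{\sigma'}$. Taking linear spans, we see that $\iota$ takes the $i$th tensor factor $M_n(\Omega)$ of $M_N(\Omega)$ onto the $i'$th. This gives an inner automorphism $\iota_i$ of $M_n(\Omega)$ with $\iota_i(\sigma_i G) = \sigma'_{i'} G$. For $g \in \Gamma_0$, conjugation by $\rho_{\sigma}(g)$ acts on the $i$th tensor factor as conjugation by $\sigma_i g$, and similarly for $\sigma'$. So $\iota_i(\sigma_i g)$ and $\sigma'_{i'} g$ differ by a scalar. By naturality, $\sigma_i(\theta(g)) = \sigma'_{i'}(\theta(g))$. Now sum over $i$.
\end{proof}

\section{Scalars in the image of the group algebra}
\label{sec:scalars}

In this section, $\Gamma$ is linked. Let $\cS_m$ be the set of $x \in \Omega^{\otimes m}$ such that some element of $\bF[\Gamma]$ acts as $x$ on $V^{\otimes m}$ and as zero on $V^{\otimes j}$ for $0 \le j < m$. It is an $\bF$-subspace which is closed under multiplication. Its elements are symmetric tensors, because $\Gamma$ commutes with permutations of the factors. The letter $q$ will denote a power of $p$ if $\bF = \bF_p$, and will denote $1$ if $\bF = \bQ$. Our goal is the following form of Theorem~\ref{intro:thm:scalars}.

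\begin{theorem}
\label{thm:scalars}
There is an $\bF$-subalgebra $R \subset \cE(\Gamma)$, over which the eigenvalues of $\Gamma$ on $V$ are integral, with the following property. For each $m \ge 1$ there are $q$ and a symmetric nonzerodivisor $y \in \Omega^{\otimes m}$ such that
\[ y^k \sym(r_1^q \otimes \cdots \otimes r_m^q) \in \cS_m \qquad \text{for all } k \ge 1 \text{ and } r_1, \ldots, r_m \in R. \]
\end{theorem}

We need the following classical results. See \cite[Chapter~13]{MR} and \cite{Ro}, and also \cite[Theorem~10.10]{KL} for (b).

\begin{theorem}
\label{thm:pi}
Let $B \subset M_e(\Omega)$ be an $\bF$-subalgebra which spans $M_e(\Omega)$ over $\Omega$. Let $Z = B \cap \Omega$ be its center, and set $K = \Frac Z$.
\begin{enumerate}[\rm \indent (a)]
\item {\rm (Posner, Rowen)} The ring $B$ is prime, and each nonzero ideal contains a nonzero element of $Z$. The algebra $KB$ is central simple over $K$, and $\Omega \otimes_K KB = M_e(\Omega)$.
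\item {\rm (Procesi)} If $B$ is finitely generated, then the maximal length of a chain of prime ideals of $B$ is the transcendence degree of $K$ over $\bF$.
\item {\rm (Shirshov)} Let $\Delta \subset \GL_e(\Omega)$ be a finitely generated group whose eigenvalues are integral over a subring $C \subset \Omega$. Then the $C$-span of $\Delta$ is a finitely generated $C$-module.
\end{enumerate}
\end{theorem}

In (a), the matrix trace is the reduced trace of $KB$, and characteristic polynomials of elements of $B$ have coefficients in $K$. The field $K$ is generated by $\tr(B)$, since $\zeta = \tr(\zeta b)/\tr(b)$ whenever $\zeta \in Z$ and $\tr(b) \ne 0$.

For $x \in \Omega$, let $D(x) \in \Omega^{\otimes m}$ be the sum of the $m$ tensors $1 \otimes \cdots \otimes x \otimes \cdots \otimes 1$. The point of the next proposition is that $z$ does not depend on $g$.

\begin{proposition}
\label{prop:interpolation}
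For each $m \ge 1$ there are $q$ and a nonzerodivisor $z$ of $\Omega^{\otimes m}$ such that $z \in \cS_m$ and $z D(\theta(g)^q) \in \cS_m$ for all $g \in \Gamma$.
\end{proposition}
\begin{proof}
We use the notation of \S \ref{sec:closures}. For generic $\sigma$, let $P_{\sigma}$ and $B_{\sigma}$ be the kernel and the image of $\rho_{\sigma} \colon \bF[\Gamma_0] \to M_N(\Omega)$. By Burnside's theorem, Theorem~\ref{thm:pi} applies to $B_{\sigma}$. Let $K_{\sigma}$ be the fraction field of its center. It is a subfield of a finitely generated field, and so is finitely generated.

\emph{Step 1: separating the kernels.} By Lemma~\ref{lem:generic}(c), there are only finitely many distinct primes $P_{\sigma}$, say $P_1, \ldots, P_h$. The algebraic closure of $K_{\sigma}$ is $\cE(\Gamma_0, \rho_{\sigma})$. By Lemma~\ref{lem:eigenvalues}, this is the algebraic closure of the compositum of the independent fields $\sigma_i \cE(\Gamma_0)$. So its transcendence degree does not depend on $\sigma$. By Theorem~\ref{thm:pi}(b), there are no inclusions among $P_1, \ldots, P_h$.

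For $j < m$, the image of $\bF[\Gamma_0]$ in $\End(V^{\otimes j})$ consists of $n^j \times n^j$ matrices over a commutative ring. By the Amitsur--Levitzki theorem, it satisfies the standard identity of degree $2n^j$. This multilinear identity fails in $M_N(\Omega)$, and hence in $B_{\sigma}$. So no $P_l$ contains the annihilator of $V^{\otimes j}$. Let $\fa_l \subset \bF[\Gamma_0]$ be the intersection of these $m$ annihilators and of the $P_{l'}$ with $l' \neq l$. Since $P_l$ is prime, we have $\fa_l \not\subset P_l$.

\emph{Step 2: the values of $\phi_{\sigma}$.} For each $l$, choose one $\sigma$ with $P_{\sigma} = P_l$. The $i$th summand of $\phi_{\sigma}(g)$ is the trace of conjugation by $\rho_{\sigma}(g)$ on a fixed subquotient of the $i$th tensor factor of $M_N(\Omega)$. As $\det \rho_{\sigma}(g) = 1$, it follows that $\phi_{\sigma}(g)$ is a fixed polynomial in the entries of $\rho_{\sigma}(g)$. In particular, $\phi_{\sigma}(\Gamma_0)$ lies in a finitely generated field.

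Let $\tau$ be an automorphism of $\Omega$ over $K_{\sigma}$. Then $\tau\sigma = (\tau\sigma_1, \ldots, \tau\sigma_m)$ is generic. The irreducible representations $\rho_{\tau\sigma}$ and $\rho_{\sigma}$ of $\Gamma_0$ have the same character, and so are isomorphic. By Proposition~\ref{prop:rigidity}, $\tau$ fixes each element of $\phi_{\sigma}(\Gamma_0)$. Hence these elements generate a finite purely inseparable extension of $K_{\sigma}$. We can therefore choose one $q$ such that $\phi_{\sigma}(g)^q \in K_{\sigma}$ for all $g \in \Gamma_0$ and each of the $h$ chosen tuples $\sigma$.

\emph{Step 3: interpolation.} Fix $l$ and the chosen $\sigma$. Use a $K_{\sigma}$-basis of $K_{\sigma}B_{\sigma}$ to define coordinates on $M_N(\Omega)$. By Step 2, there is a polynomial $f$ in these coordinates with $\phi_{\sigma}(g)^q = f(\rho_{\sigma}(g))$ for $g \in \Gamma_0$. Both $\phi_{\sigma}(g)^q$ and the coordinates of $\rho_{\sigma}(g)$ lie in $K_{\sigma}$. Applying a $K_{\sigma}$-linear retraction $\Omega \to K_{\sigma}$ to the coefficients, we may assume that $f$ has coefficients in $K_{\sigma}$.

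Every linear endomorphism of a central simple algebra is a sum of maps $x \mapsto axb$. Apply this to the coordinate functions, regarded as maps with values in the center. We see that $x \mapsto f(x) \cdot 1$ is a finite sum of expressions
\[ a_0 \, x \, a_1 \, x \cdots x \, a_k, \qquad k \ge 0, \quad a_i \in K_{\sigma}B_{\sigma}. \]
Since $\rho_{\sigma}(\fa_l)$ is a nonzero ideal of $B_{\sigma}$, it contains a nonzero central element $\zeta$ such that it also contains $\zeta a_i$ for all the coefficients $a_i$. Multiply by a high power of $\zeta$ and lift the coefficients to $\fa_l$. We obtain $u_l \in \fa_l$, and a finite sum $\Psi_l(x)$ of expressions as above with coefficients in $\fa_l$, such that $\rho_{\sigma}(u_l)$ is a nonzero scalar and
\begin{equation}
\label{eq:local}
\rho_{\sigma}(\Psi_l(g)) = \phi_{\sigma}(g)^q \rho_{\sigma}(u_l) \qquad \text{for } g \in \Gamma_0.
\end{equation}

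The same two statements hold for any generic $\sigma'$ with $P_{\sigma'} = P_l$. Indeed, the natural isomorphism $B_{\sigma} \to B_{\sigma'}$ extends to the central simple algebras and respects reduced traces. Extend the induced map $K_{\sigma} \to K_{\sigma'}$ to an automorphism $\tau$ of $\Omega$. Then $\rho_{\tau\sigma}$ and $\rho_{\sigma'}$ have the same character on $\Gamma_0$, and so are isomorphic. Now apply $\tau$ to \eqref{eq:local} and use Proposition~\ref{prop:rigidity}.

\emph{Step 4: passing to $\Gamma$.} Set $u = \sum_l u_l$ and $\Psi = \sum_l \Psi_l$. For every generic $\sigma$, the matrix $\rho_{\sigma}(u)$ is a nonzero scalar and
\[ \rho_{\sigma}(\Psi(g)) = \phi_{\sigma}(g)^q \rho_{\sigma}(u) \qquad \text{for } g \in \Gamma_0. \]
Both sides are regular functions of $(\sigma_1 g, \ldots, \sigma_m g) \in \prod_i \sigma_i G$. By Lemma~\ref{lem:density}, the equation holds for all $g \in \Gamma$. By Lemma~\ref{lem:generic}, $u$ acts on $V^{\otimes m}$ as a scalar $z \in K_0^{\otimes m}$ which is a nonzerodivisor in $\Omega^{\otimes m}$. Since $\phi_{\sigma}(g)^q = \sigma(D(\theta(g)^q))$, the same lemma shows that $\Psi(g) \in \bF[\Gamma]$ acts as $z D(\theta(g)^q)$. Each term of $u$ or $\Psi(g)$ has a factor in some $\fa_l$, and so kills $V^{\otimes j}$ for $j<m$.
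\end{proof}

The next lemma uses Razmyslov's method of absorbing traces into Capelli polynomials; see \cite{Ro}.

\begin{lemma}
\label{lem:capelli}
There are an $\bF$-subalgebra $R \subset \cE(\Gamma)$ and a nonzero $c \in R$ such that the eigenvalues of $\Gamma$ on $V$ are integral over $R$, and $cR$ lies in the $\bF$-span of $\theta(\Gamma)$.
\end{lemma}
\begin{proof}
Let $e = \dim \pi$, and let $B \subset M_e(\Omega)$ be the $\bF$-span of $\pi(\Gamma)$. It spans $M_e(\Omega)$. The Capelli polynomial
\[ \kappa(x_1, \ldots, x_{e^2}; b_0, \ldots, b_{e^2}) = \sum_{\gamma \in S_{e^2}} \sgn(\gamma) \, b_0 x_{\gamma(1)} b_1 \cdots x_{\gamma(e^2)} b_{e^2} \]
is multilinear and is not an identity of $M_e(\Omega)$. So its values on $B$ span, over $\bF$, a nonzero ideal $\fc$ of $B$. As $\kappa$ is alternating in $e^2$ variables, we have
\[ \kappa((t-a)x_1, \ldots, (t-a)x_{e^2}; b) = \det(t-a)^e \, \kappa(x; b) \]
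for $a \in B$ and an indeterminate $t$. Hence each coefficient of $\det(t-a)^e$ multiplies $\fc$ into itself. Since $\fc$ spans $M_e(\Omega)$, there is $v \in \fc$ with $c = \tr(v) \neq 0$. By Theorem~\ref{thm:pi}(a), we can multiply $v$ by a central element to arrange that $c$ lies in the center of $B$.

Let $R$ be generated by $c$ and the coefficients of $\det(t - \pi(g))^e$ for $g \in \Gamma$. Then $R \subset \cE(\Gamma)$ and $R\fc \subset \fc$. Thus $cR = \tr(Rv) \subset \tr(B)$, and $\tr(B)$ is the span of $\theta(\Gamma)$. The eigenvalues of $\pi(\Gamma)$ are integral over $R$. By Lemma~\ref{lem:eigenvalues}, so are those of $\Gamma$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalars}]
Take $R, c$ from Lemma~\ref{lem:capelli} and $q, z$ from Proposition~\ref{prop:interpolation}. The set $J = \{(cr)^q \colon r \in R\}$ is closed under multiplication. Since $x \mapsto x^q$ is $\bF$-linear, we have $zD(J) \subset \cS_m$. We now use the classical identity
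\[ \sym(x_1 \otimes \cdots \otimes x_m) = \sum_{\gamma \in S_m} \sgn(\gamma) \prod_{C} D\Big( \prod_{i \in C} x_i \Big), \]
where $C$ runs over the cycles of $\gamma$. To check it, expand the right side. The term that places each $x_i$ in position $\beta(i)$ has coefficient $\sum_{\beta\gamma = \beta} \sgn(\gamma)$, which is $1$ if $\beta$ is bijective and $0$ otherwise.

Each product has at most $m$ factors, and $z \in \cS_m$. So $z^{mk} \sym(x_1 \otimes \cdots \otimes x_m) \in \cS_m$ for $x_i \in J$ and $k \ge 1$. Taking $x_i = (c^k r_i)^q$, we see that $y = z^m (c^q \otimes \cdots \otimes c^q)$ has the required properties.
\end{proof}

\section{Closed invariant subsets of the dual group}
\label{sec:closed}

Let $W = V^d$ for some $d \ge 1$. The first lemma does not require $\Gamma$ to be linked.

\begin{lemma}
\label{lem:connected}
Let $L \subset \Omega$ be a subfield over which the eigenvalues of $\Gamma$ are algebraic. There is a normal subgroup $\Gamma_L \subset \Gamma$, with $\Gamma/\Gamma_L$ locally finite, which has the following property. If $U \subset W$ is an $L$-subspace and $\Phi \subset W$ is a finite set with $g\Phi \cap U \neq \emptyset$ for all $g \in \Gamma$, then $\Gamma_L w \subset U$ for some $w \in \Phi$.
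\end{lemma}
\begin{proof}
Let $\Delta \subset \Gamma$ be finitely generated. By Theorem~\ref{thm:pi}(c), its span $L\Delta$ is a finite dimensional $L$-algebra. Give $\Delta$ the Zariski topology induced from this $L$-vector space. Its identity component $\Delta^{\circ}$ is irreducible and of finite index. The formation of $\Delta^{\circ}$ respects inclusions and conjugation. So the union $\Gamma_L$ of the groups $\Delta^{\circ}$ is a normal subgroup with locally finite quotient.

The finitely many closed sets $\{g \in \Delta^{\circ} \colon gw \in U\}$, for $w \in \Phi$, cover $\Delta^{\circ}$. Hence $\{w \in \Phi \colon \Delta^{\circ} w \subset U\}$ is nonempty. These subsets of the finite set $\Phi$ decrease as $\Delta$ grows, and so have a common element.
\end{proof}

From here on, assume that $\Gamma$ is linked, and let $R$ be as in Theorem~\ref{thm:scalars}. Write $R^q$ for the ring of $q$th powers of its elements. For an $\bF$-linear map $\lambda \colon W \to \bF$ and a given $q$, let
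\[ U_{\lambda} = \{ w \in W \colon \lambda(R^q w) = 0 \} \]
be the largest $R^q$-submodule of $\ker \lambda$.

\begin{lemma}
\label{lem:linearization}
Let $m \ge 1$, and let $q, y$ be as in Theorem~\ref{thm:scalars}. Suppose that $f_j \in W^{\otimes j}$, for $0 \le j \le m$, satisfy $\sum_j \lambda^{\otimes j}(g f_j) = 0$ for all $g \in \Gamma$. Then $y^k \sym(f_m)$ maps to zero in $(W/U_{\lambda})^{\otimes m}$ for all $k \ge 1$.
\end{lemma}
\begin{proof}
The hypothesis extends linearly from $\Gamma$ to $\bF[\Gamma]$, and $W^{\otimes j}$ is a direct sum of copies of $V^{\otimes j}$. So $\lambda^{\otimes m}(x f_m) = 0$ for all $x \in \cS_m$. Let $r = r_1 \otimes \cdots \otimes r_m$ with $r_i \in R^q$. Since $\lambda^{\otimes m}$ and $y$ are symmetric, we have
\[ \lambda^{\otimes m}(r \, y^k \sym(f_m)) = \lambda^{\otimes m}(y^k \sym(r) f_m) = 0. \]
The functionals $w \mapsto \lambda(r_1 w)$, for $r_1 \in R^q$, separate the points of $W/U_{\lambda}$. So their tensor products separate the points of $(W/U_{\lambda})^{\otimes m}$.
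\end{proof}

In the rest of this section, $\bF = \bF_p$.

\begin{proposition}
\label{prop:confined}
Let $Y$ be a proper closed invariant subset of $\widehat{W}$. There are $q$ and a finite set $\Phi \subset W \setminus \{0\}$ such that $g\Phi \cap U_{\lambda} \ne \emptyset$ for all $\lambda \in Y$ and $g \in \Gamma$.
\end{proposition}
\begin{proof}
We may assume that $Y$ is nonempty. There are $\bF$-linearly independent $w_1, \ldots, w_k \in W$ such that $\lambda \mapsto (\lambda(w_i))_i$ does not map $Y$ onto $\bF^k$. So the image is in the zero set of a nonzero polynomial of degree less than $p$ in each variable. Let $m \ge 1$ be its total degree. Replace each monomial $x_{i_1} \cdots x_{i_j}$, with $i_1 \le \cdots \le i_j$, by $w_{i_1} \otimes \cdots \otimes w_{i_j}$. This gives tensors $f_j$ with $\sum_j \lambda^{\otimes j}(f_j) = 0$ for all $\lambda \in Y$. Distinct monomials of degree $m$ give distinct $S_m$-orbits, whose stabilizers have order prime to $p$. Hence $\sym(f_m) \neq 0$.

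Take $q, y$ from Theorem~\ref{thm:scalars}. As $W^{\otimes m}$ is free over $\Omega^{\otimes m}$, we have $y \sym(f_m) \ne 0$. Choose a finite subgroup $W_0 \subset W$ with $y \sym(f_m) \in W_0^{\otimes m}$, and set $\Phi = W_0 \setminus \{0\}$. Since $Y$ is invariant, Lemma~\ref{lem:linearization} applies to each $\lambda \in Y$. It shows that $W_0 \to W/U_{\lambda}$ is not injective, that is, $\Phi$ meets $U_{\lambda}$. Apply this to $\lambda \circ g$, and note that $U_{\lambda \circ g} = g^{-1}U_{\lambda}$.
\end{proof}

\begin{lemma}
\label{lem:restriction}
Let $A \subset W$ be a subgroup, let $X \subset \widehat{A}$, and let $Y \subset \widehat{W}$ be the preimage of $X$. Suppose $Y \subset B_1^{\perp} \cup \cdots \cup B_k^{\perp}$ for infinite subgroups $B_i \subset W$. Then $X$ is covered by the subgroups $(A \cap B_i)^{\perp}$ for which $A \cap B_i \neq 0$.
\end{lemma}
\begin{proof}
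If $A \cap B_i = 0$, then $B_i$ has infinite image in $W/A$. So we can choose $b_i \in B_i$, for all such $i$, which are linearly independent modulo $A$. Each $\lambda \in X$ has an extension to $W$ which is nonzero on all these $b_i$. This extension lies in $Y$, and so vanishes on one of the other $B_i$.
\end{proof}

We can now prove a general form of Theorem~\ref{intro:thm:thin}.

\begin{theorem}
\label{thm:thin}
Suppose that $\Gamma$ is linked and finitely generated. Let $A \subset W$ be a stable subgroup, and let $X$ be a proper closed invariant subset of $\widehat{A}$. Then $X \subset B_1^{\perp} \cup \cdots \cup B_k^{\perp}$ for some nonzero subgroups $B_i \subset A$ that are stable under a finite index subgroup of $\Gamma$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:confined} to the preimage $Y$ of $X$, and set $L = \Frac R^q$. The group $\Gamma_L$ has finite index in $\Gamma$, and so is finitely generated. For $w \in \Phi$, let $M_w$ be the $R^q$-span of $\Gamma_L w$. It is a finitely generated $R^q$-module by Theorem~\ref{thm:pi}(c). It is infinite, because $R$ is not algebraic over $\bF$.

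For a function $\epsilon \colon \Gamma \to \Phi$, let $U(\epsilon)$ be the $R^q$-span of the vectors $g\epsilon(g)$. By Lemma~\ref{lem:connected}, the $L$-span of $U(\epsilon)$ contains some $M_w$. So $bM_w \subset U(\epsilon)$ for some nonzero $b \in R^q$. This inclusion is witnessed by finitely many values of $\epsilon$, and hence persists on a neighborhood of $\epsilon$ in the compact space $\Phi^{\Gamma}$. Thus there is a finite list of $\Gamma_L$-stable subgroups $bM_w$ such that each $U(\epsilon)$ contains one of them. For $\lambda \in Y$, the module $U_{\lambda}$ contains some $U(\epsilon)$. So $\lambda$ vanishes on a subgroup in the list, and Lemma~\ref{lem:restriction} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:thm:thin}]
Enlarge $\Omega$, and pass to a finite index subgroup so that the Zariski closure is connected. For any finitely generated dense subgroup $\Gamma$ of a semisimple group in characteristic $p$, each $\cE_j(\Gamma)$ is transcendental. Otherwise $\Gamma$ would have finite image in $\GL(\Lie G_j)$, by Theorem~\ref{thm:pi}(c). Here $s = 1$, and so $\Gamma$ is linked. Now apply Theorem~\ref{thm:thin}.
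\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:cor:torus}]
Assume (a), and suppose a finite index subgroup preserves an infinite proper closed subgroup $C$. By (a), the finitely many $\Gamma$-translates of $C$ cover $\widehat{A}$. So they are open. Their intersection is an infinite proper closed invariant set, a contradiction.

Assume (b). By duality, a nonzero subgroup of $A$ that is stable under a finite index subgroup of $\Gamma$ has finite index in $A$. We may assume that the Zariski closure of $\Gamma$ is connected. Set $E = \bF_p(t)$. Then $\Gamma$ is infinite and irreducible on $E^n$, and so its $E$-span $\Lambda$ is a simple artinian ring. Take $\Omega \supset E$, and let $V$ be a composition factor of $\Omega^n$. It is a nonzero $\Lambda$-module, and so contains a copy of $E^n$, and hence of $A$. The Zariski closure of $\Gamma$ in $\GL(V)$ is nontrivial, connected, semisimple and irreducible. Each $\cE_j(\Gamma)$ is transcendental, as in the previous proof, and lies in $\overline{E}$, which has transcendence degree one. Hence $\Gamma$ is linked. By Theorem~\ref{thm:thin}, every proper closed invariant subset of $\widehat{A}$ is finite.
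\end{proof}

\section{Classification of stable ideals}
\label{sec:classification}

Let $\Gamma$ be a perfect group with no nontrivial locally finite quotient, and let $A$ be a simple linear module over a field $E$ of any characteristic. Replacing $\Gamma$ by its image, we assume that the action is faithful. Then $\Gamma$, $A$ and $E$ are infinite. Take $\Omega \supset E$ as in \S \ref{sec:closures}. Let $V$ be a composition factor of the $\Omega[\Gamma]$-module $\Omega \otimes_E A$, and let $G$ be the Zariski closure of the image of $\Gamma$ in $\GL(V)$.

\begin{lemma}
\label{lem:setup}
We have the following:
\begin{enumerate}[\rm \indent (a)]
\item As an $\bF[\Gamma]$-module, $V$ is a direct sum of copies of $A$. The group $G$ is nontrivial, connected and semisimple.
\item Let $\cO \subset \cE(\Gamma)$ be an $\bF$-subalgebra over which the eigenvalues of $\Gamma$ on $V$ are integral. Then $\cO$ is a field.
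\item If $\bF = \bF_p$, then $\Gamma$ is linked.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (a). Let $\Lambda$ be the $\bF$-span of $\Gamma$ in $\End_E(A)$. It is a primitive ring with a polynomial identity. By Kaplansky's theorem \cite[Chapter~13]{MR}, it is a finite dimensional simple algebra over its center $K$, which is a field. So every $\Lambda$-module is a direct sum of copies of $A$. In particular, $\Gamma$ acts faithfully on $V$. The group $G$ is connected since $\Gamma$ has no nontrivial finite quotient. It is then reductive since $V$ is irreducible, and semisimple since $\Gamma$ is perfect.

Proof of (b). By Burnside's theorem, $K$ acts on $V$ by scalars and $\Omega \otimes_K \Lambda = \End_{\Omega}(V)$. The reduced trace maps $\Lambda$ onto $K$, and so $K$ is the $\bF$-span of $\tr(\Gamma)$. It follows that $\cE(\Gamma) = \overline{K}$, and that $K$ is integral over $\cO$. Hence the field $\cE(\Gamma)$ is integral over its subring $\cO$, which must therefore be a field.

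Proof of (c). If $\cE_j(\Gamma)$ were algebraic over $\bF_p$, then the nontrivial image of $\Gamma$ in $\GL(\Lie G_j)$ would be locally finite, by Theorem~\ref{thm:pi}(c). So each $\cE_j(\Gamma)$ is transcendental. Let $I$ be a nonempty proper subset of $\{1, \ldots, s\}$, and let $\cO$ be the ring generated by $\cE_I(\Gamma)$ and $\cE_{I^c}(\Gamma)$. By (b) and Lemma~\ref{lem:eigenvalues}, $\cO$ is a field. Suppose that the two fields are independent, with transcendence bases $\mathbf{x}$ and $\mathbf{x}'$. Then $\cO$ is integral over its subring $\bF(\mathbf{x}) \otimes \bF(\mathbf{x}')$, which must also be a field. But $x - x'$ is not invertible in this ring for $x \in \mathbf{x}$ and $x' \in \mathbf{x}'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:thm:powers}]
Let $\bk' = \bk(\xi)$, where $\xi$ is a primitive $p$th root of unity. Sending $[a]$ to the function $\lambda \mapsto \xi^{\lambda(a)}$ identifies $\bk'[A^d]$ with the algebra of locally constant functions on $\widehat{A^d}$. Its ideals correspond to closed subsets, with inclusions reversed, and $\omega(B)$ corresponds to $B^{\perp}$. An ideal of $\bk[A^d]$ is the contraction of its extension to $\bk'[A^d]$. So, for (a) and (b), it suffices to show that closed invariant subsets are finite unions of sets $B^{\perp}$ with $B$ stable, and that they satisfy the descending chain condition.

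Proof of (a) and (b). We use induction on $d$, the case $d = 0$ being clear. Let $X$ be a proper closed invariant subset. Embed $A^d$ in $W = V^d$, and apply Proposition~\ref{prop:confined} to the preimage $Y$ of $X$. By Lemma~\ref{lem:setup}(b), $R$ is a field, and hence so is $L = R^q$. By our assumption on $\Gamma$, we have $\Gamma_L = \Gamma$. For $\lambda \in Y$, Lemma~\ref{lem:connected} applies to the $L$-subspace $U_{\lambda}$. It shows that $\lambda$ vanishes on $\bF[\Gamma]w$ for some $w \in \Phi$. Each of these finitely many subgroups contains a copy of $A$, and so is infinite. By Lemma~\ref{lem:restriction}, we have
\[ X \subset B_1^{\perp} \cup \cdots \cup B_k^{\perp} \]
for some nonzero stable subgroups $B_i \subset A^d$. Now $B_i^{\perp}$ is the dual of $A^d/B_i$, which is isomorphic to $A^{d_i}$ with $d_i < d$. Both assertions follow by intersecting with each $B_i^{\perp}$ and using the induction hypothesis.

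Proof of (c). Let $J$ be a nonzero ideal. Choose a nonzero $x = \sum_g x_g \, g \in J$, where $x_g \in \bk[A]$, with as few nonzero $x_g$ as possible. We may assume that $x_1 \neq 0$. Suppose $x_h \ne 0$ for some $h \neq 1$. For $a \in A$, the element
\[ [ha] x - x [a] = \sum_g x_g ([ha] - [ga]) \, g \]
of $J$ has fewer terms, and so is zero. Hence $x_1$ is invariant under translation by $(h-1)A$. This is impossible, since $(h-1)A$ is a nonzero vector space over the infinite field $E$. Thus $J \cap \bk[A]$ is a nonzero stable ideal, and it contains $\omega(A)$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:thm:main}]
Here $\Gamma$ is any infinite quasi-simple group. Its proper normal subgroups are central. By Schur's theorem, a perfect group which is finite (respectively, locally finite) modulo its center is itself finite (respectively, locally finite). So we may assume that $\Gamma$ acts faithfully. Moreover, if $\Gamma$ is not locally finite, then it has no nontrivial locally finite quotient, and Theorem~\ref{intro:thm:powers}(a) applies with $d = 1$.

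Suppose $\Gamma$ is locally finite. The quotient of $\Gamma$ by its center acts faithfully, by conjugation, on the $E$-span of $\Gamma$. It is therefore an infinite simple periodic linear group in characteristic $p$. By the theorem of Belyaev, Borovik, Hartley--Shute and Thomas (see \cite{HS, Th}), such a group is of Lie type over an infinite locally finite field of characteristic $p$. So Theorem~\ref{intro:thm:passman} applies.
\end{proof}

We return to the setting of Lemma~\ref{lem:setup}, and turn to characteristic zero.

\begin{proposition}
\label{prop:nonvanishing}
Suppose $\bF = \bQ$ and $G$ is almost simple. Let $\lambda \colon A \to \bQ$ be a nonzero homomorphism, and let $w_1, \ldots, w_m \in A$ be nonzero. Then there is $g \in \Gamma$ such that $\lambda(gw_i) \neq 0$ for all $i$.
\end{proposition}
\begin{proof}
Suppose not. Embed $A$ in $V$, extend $\lambda$ to $V$, and set $\Phi = \{w_1, \ldots, w_m\}$. We will find a field $L$ as in Lemma~\ref{lem:connected} and an $L$-subspace $U \subset \ker \lambda$ that meets every $g\Phi$. Since $\Gamma_L = \Gamma$, this gives $\lambda(\Gamma w_i) = 0$ for some $i$. That is a contradiction, because $\Gamma w_i$ generates $A$.

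If $\cE(\Gamma)$ is algebraic over $\bQ$, take $L = \bQ$ and $U = \ker \lambda$. Otherwise $\Gamma$ is linked. Take $R, y$ from Theorem~\ref{thm:scalars}. Here $q = 1$, and $R$ is a field by Lemma~\ref{lem:setup}(b). Set $f = w_1 \otimes \cdots \otimes w_m$. We have $\lambda^{\otimes m}(gf) = 0$ for all $g$. By Lemma~\ref{lem:linearization}, $y^k \sym(f)$ maps to zero in $(V/U_{\lambda})^{\otimes m}$ for all $k \ge 1$.

Taking $r_i = 1$ in Theorem~\ref{thm:scalars} gives $y \in \cS_m$. Taking traces over $\Omega^{\otimes m}$, we see that $y$ is a rational combination of the tensors $\tr(g)^{\otimes m}$. So $y \in (R')^{\otimes m}$ for a finite extension $R'$ of $R$. Multiplication by $y$ is an injective endomorphism of the finite free $R^{\otimes m}$-module $(R')^{\otimes m}$, and so its determinant $\delta \in R^{\otimes m}$ is a nonzerodivisor. By the Cayley--Hamilton theorem, $\delta \in \sum_{k \ge 1} R^{\otimes m} y^k$. Hence $\delta$ kills the image of $\sym(f)$ in the free $R^{\otimes m}$-module $(V/U_{\lambda})^{\otimes m}$, and this image is zero. The symmetric algebra of $V/U_{\lambda}$ over $\bQ$ is a domain, and so some $w_i$ lies in $U_{\lambda}$. The same argument applies to each $\lambda \circ g$. Thus we can take $L = R$ and $U = U_{\lambda}$.
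\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:thm:zero}]
The group $G$ is a nontrivial image of an almost simple group, and so is almost simple. Let $I$ be a proper nonzero stable ideal. Fix an element $\sum_i c_i [a_i] \ne 0$ of $I$, with the $a_i$ distinct and the $c_i$ nonzero. It has at least two terms. For a prime $\fp \supset I$, let $\chi \colon A \to \Frac(\bk[A]/\fp)^{\times}$ be the natural homomorphism.

We first show that $\chi(A)$ is algebraic over $\bk$. Otherwise there is a valuation $v$, trivial on $\bk$, with $v \circ \chi \neq 0$. Composing with a suitable homomorphism from the value group to $\bQ$ gives a nonzero $\lambda \colon A \to \bQ$. For each $g \in \Gamma$ we have $\sum_i c_i \chi(ga_i) = 0$, and so two terms have the same valuation. Thus $\lambda(g(a_i - a_j)) = 0$ for some $i \neq j$. This contradicts Proposition~\ref{prop:nonvanishing}.

Fix a nonzero $a \in A$. Then $I$ contains $P([a])$ for some nonzero polynomial $P$ over $\bk$. If not, some prime containing $I$ would avoid the multiplicative set of all such elements, contrary to the previous paragraph. So, for any $\fp \supset I$, the elements $\chi(ga)$ are roots of $P$. They generate $\chi(A)$. This group is therefore finitely generated and divisible, and hence trivial. Thus $\fp = \omega(A)$, which shows that $I$ has radical $\omega(A)$.

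If $\operatorname{char} \bk = \ell > 0$, then $[\ell^k a] - 1 = ([a]-1)^{\ell^k}$ lies in $I$ for large $k$. So the stable subgroup $\{b \in A \colon [b] - 1 \in I\}$ is nonzero. It must equal $A$, and hence $I = \omega(A)$.
\end{proof}

\end{document}
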